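\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\l}{\lambda}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\Or}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bulgarian solitaire and the Dyson map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\footnotetext[1]{2020 AMS Classification Numbers: Primary, 05A17; Secondary, 05A15, 11P81.}

\noindent{\footnotesize{\bf Abstract.}
Bulgarian solitaire is the map on partitions that takes one from every part and makes a new part of what was taken. In 1998, Griggs and Ho conjectured a formula for the largest number of moves that a partition of $n$ can need to reach a cycle. We determine this number for each individual cycle, and their conjecture follows. We also count the partitions that lead to a given cycle by cutting the cycle into blocks, which proves conjectures of Pham.}

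\section{Introduction}

Think of a partition $\l$ of $n$ as $n$ cards divided into piles. A move of Bulgarian solitaire takes one card from each pile and makes a new pile of these cards. We call the resulting partition $B(\l)$. For example,
\[
(5,3)\to(4,2,2)\to(3,3,1,1)\to(4,2,2).
\]
A partition is \emph{cyclic} if it lies on a cycle of $B$. The \emph{depth} of $\l$ is the least $t\ge 0$ for which $B^t(\l)$ is cyclic, and $D(n)$ is the largest depth of a partition of $n$. We always write
\[
n=\binom{k}{2}+r,\qquad 1\le r\le k.
\]

For a word $\eta=\eta_1\cdots\eta_k$ of zeros and ones, let $\cyc{\eta}$ be the partition whose parts are the nonzero numbers among $j-1+\eta_j$, $1\le j\le k$. Brandt found all the cycles.

\begin{theorem}[Brandt, \cite{brandt}]\label{brandt}
The cyclic partitions of $n$ are the partitions $\cyc{\eta}$ with $\eta$ of length $k$ having $r$ ones, and $B\cyc{\eta_1\eta_2\cdots\eta_k}=\cyc{\eta_2\cdots\eta_k\eta_1}$.
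\end{theorem}

So the cycles correspond to \emph{necklaces}, that is, to binary words up to rotation. For a necklace $w$, the \emph{basin} $\Or(w)$ is the set of partitions that reach the cycle of $w$. It is then natural to ask how deep and how large the basins are; see the survey \cite{hopkins}.

Igusa \cite{igusa} and Etienne \cite{etienne} proved that $D(n)\le k^2-k$, with equality when $r=k$. Griggs and Ho \cite{gh} lowered the bound to $k^2-2k-1$ for $r<k$ and $k\ge4$, which is sharp for $r=k-1$. They also gave a lower bound for every $r$ and conjectured that it is the true value. For $r$ near $k/2$ their two bounds differ by a factor of about two. As far as we know, the conjecture has remained open. Our main goal is to prove it.

\begin{theorem}\label{thmGH}
For $n\ge3$,
\[
D(n)=\begin{cases}
(k-r-3)k+r+2 & \text{if } 1\le r<\lfloor (k-1)/2\rfloor,\\
n-k+1 & \text{if } r=\lfloor (k-1)/2\rfloor \text{ or } r=\lfloor (k+1)/2\rfloor,\\
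(r-2)k+r & \text{if } \lfloor (k+1)/2\rfloor<r\le k.
\end{cases}
\]
\end{theorem}

We prove more: Theorem~\ref{thmheight} gives the largest depth in every single basin.

Following work of Eriksson and Jonsson \cite{ej} on triangular $n$, Pham \cite{pham} studied the basins of the powers $P^\kappa$ of a primitive necklace $P$, one that is not itself a proper power. She found their sizes for $P=10$, $100$ and $110$, and she showed that the coefficientwise limit
\[
H_P(q)=\lim_{\kappa\to\infty}\sum_{\l\in\Or(P^\kappa)}q^{\dep(\l)}
\]
is rational. Let $P^*$ be obtained by reading $P$ backwards and exchanging $0$ and $1$. Pham conjectured that $|\Or(P^\kappa)|$ is a geometric sequence in $\kappa$ when $P$ has length $|P|\ge3$, that $P$ and $P^*$ give the same ratio, and that $H_P$ and $H_{P^*}$ share a denominator. Harris and Nguyen \cite{hn} proved the last statement for two families of necklaces. We treat all necklaces.

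\begin{theorem}\label{thmPham}
Let $P$ be a primitive necklace with $|P|\ge 3$.
\begin{enumerate}
\item There is an integer $c_P$ such that $|\Or(P^\kappa)|=c_P^{\kappa-1}|\Or(P)|$ for all $\kappa\ge1$.
\item $c_P=c_{P^*}$.
\item $H_P(q)$ and $H_{P^*}(q)$ can be written over the same denominator of degree $|P|$.
\end{enumerate}
\end{theorem}

The ratio and the denominator are given in \eqref{cP} and \eqref{AP}. They come from a decomposition that yields the size of every basin whose necklace is neither constant nor alternating (Theorem~\ref{thmsize}).

Our method shares the Dyson map with the work of Seo and Yee \cite{sy} on singular overpartitions. They cut a Frobenius symbol into blocks and apply one Dyson map for each block. The rank inequality satisfied by the image of a Dyson map shows where a block ends, so the process can be undone one block at a time. Bulgarian solitaire extends a Dyson map, and its relation to the rank was used by Hopkins and Sellers \cite{hs} to count the partitions with no preimage. We show that the same inequality produces boundaries that can be crossed only once and that persist when the game is undone. Our blocks are not the parity blocks of \cite{sy}, and no theorem of that paper is needed.

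Section~\ref{sec2} collects the definitions. Section~\ref{sec3} treats the depth of a basin and Section~\ref{sec4} its size. Theorems~\ref{thmGH} and~\ref{thmPham} are deduced in Section~\ref{sec5}. The only quoted result used in the proofs is Theorem~\ref{brandt}.

\section{Preliminaries}\label{sec2}

\subsection{Definitions}
We write $\ell(\l)$ for the number of parts of $\l$, $\l'_j$ for the number of parts that are at least $j$, and $\l\cup(N)$ for $\l$ with an extra part $N$. A \emph{factor} of a necklace of length $k$ is a prefix of one of its rotations, so it has length at most $k$. Exponents in a word denote repetition.

Let $\eta$ have length $k$. Then $\cyc{\eta}$ has no part larger than $k$, and
\begin{equation}\label{columns}
\cyc{\eta}'_j=k-j+\eta_j\qquad(1\le j\le k).
\end{equation}
Hence a part $j<k$ has multiplicity $1+\eta_j-\eta_{j+1}$, and the part $k$ has multiplicity $\eta_k$.

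\subsection{Dyson map}\label{dyson}
The rank of $\l$ is $\l_1-\ell(\l)$. On partitions of rank at most $j$, the Dyson map $d_j$ lowers each part by $1$ and adjoins the part $\ell(\l)+j-1$. Its image has rank at least $j-2$ \cite{dyson,sy}. Thus $B$ agrees with $d_1$ on partitions of rank at most $1$.

For any $\l$, the new part $c$ of $\nu=B(\l)$ still satisfies Dyson's inequality
\begin{equation}\label{dysonineq}
c\ge \ell(\nu)-1.
\end{equation}
Conversely, each part size $c$ of $\nu$ satisfying \eqref{dysonineq} gives exactly one preimage of $\nu$: delete a part $c$, raise the other parts by $1$, and adjoin $c-\ell(\nu)+1$ ones. We call this a \emph{reverse move}. If $\nu$ is cyclic, its largest part gives its predecessor on the cycle.

The map $d_1$ has a well-known description on Ferrers diagrams. The cell in row $i$ and column $j$ lies on \emph{diagonal} $i+j-1$. Let $\rho$ move each cell along its diagonal from column $j$ to column $j-1$, with column $1$ of diagonal $d$ going to column $d$. The rows of $\rho(\l)$ have lengths $\ell(\l),\l_1-1,\l_2-1,\dots$. So $B(\l)=\rho(\l)$ whenever $\rho(\l)$ is a Ferrers diagram.

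\subsection{Piles, walls and ledges}
Fix a nonempty partition $\l$, and put $c_t=\ell(B^{t-1}(\l))$ for $t\ge1$. The piles of $\l$ are called \emph{original}. \emph{Pile $t$} is the pile created in move $t$. It starts with $c_t$ cards, so it is emptied in move
\[
f(t)=t+c_t .
\]
There are $c_{t+1}$ piles present after move $t$. The number of piles, original or not, that are emptied in move $t$ is therefore $e_t=c_t+1-c_{t+1}$. In this notation \eqref{dysonineq} reads
\begin{equation}\label{step}
f(t+1)-f(t)=2-e_t\le 2 .
\end{equation}

An integer $x\ge1$ is a \emph{wall} if $e_x=0$ and $e_{x+1}\le1$. A triple $(p,y,b)$ of positive integers is a \emph{ledge} if
\[
c_p=y-1,\qquad c_{p+1}=\cdots=c_{p+b}=y,\qquad c_{p+b+1}=y+1 .
\]
In that case $e_p\cdots e_{p+b}=01^{b-1}0$, so $p$ is a wall. The ledge is \emph{tight} if $p>y$ and the $y$ piles present after move $p$ are the piles $p-y+1,\dots,p$.

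\begin{remark}
The sequence $c_t$, the patterns that we call ledges, and the idea of tracing a ledge back to a shorter one are due to Griggs and Ho \cite{gh}; compare \cite{igusa}. Their idea gives part (1) of Lemma~\ref{lemledge}, which we prove again on the way to part (2).
\end{remark}

\section{Depth and ledges}\label{sec3}

\subsection{The largest depth in a basin}

\begin{theorem}\label{thmheight}
Let $w$ be a necklace of length $k\ge3$ containing a $1$. The largest depth of a partition in $\Or(w)$ is the largest of the following numbers:
\begin{enumerate}
\item[(A)] $(b-2)(k-1)$, for each factor $0^b$ of $w$ with $b\ge3$;
\item[(B)] $(a-2)(k+1)+2$, for each factor $1^a$ with $a\ge2$;
\item[(C)] $a+\sum_{j=2}^{a+b}(k-j)$, for each factor $1^a0^b$ with $a\ge1$, $b\ge0$, $a+b\ge2$;
\item[(D)] $\min\{a(k+1)+2,\ b(k-1)\}$, for each factor $1^a010^b$ with $a,b\ge1$.
\end{enumerate}
\end{theorem}

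The upper bound is proved in Section~\ref{upper} and the lower bound in Section~\ref{lower}. The upper bound rests on two lemmas.

\begin{lemma}\label{lemwall}
Let $x$ be a wall, and suppose that $f(t)\le x$ for some $t\ge1$. Let $s$ be the largest such $t$, and let $\beta$ be the length of the longest initial run of $f(s+1),f(s+2),\dots$ of the form $x+1,x+2,\dots$.
\begin{enumerate}
\item $f(s)=x-1$ and $f(s+1)=x+1$.
\item If $1\le u<s$ and $f(u)>x$, then $f(t)>x$ for all $1\le t\le u$.
\item If $\beta$ is finite and $e_{x+1}=\cdots=e_{x+\beta}=1$, then $(s,x-s,\beta)$ is a ledge.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e_x=0$, the function $f$ omits the value $x$. By \eqref{step}, if $f(t)\le x<f(t+1)$, then $f(t)=x-1$ and $f(t+1)=x+1$. This happens for $t=s$. It happens for no other $t$, because $e_{x+1}\le1$. This proves (1) and (2).

For (3), the number $f(s+\beta+1)$ exceeds $x$ by the choice of $s$. It is none of $x+1,\dots,x+\beta$, since each of these values is taken only once. It is not $x+\beta+1$ by the choice of $\beta$. So it is $x+\beta+2$ by \eqref{step}. Now use $c_t=f(t)-t$.
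\end{proof}

\begin{lemma}\label{lemledge}
Let $(p,y,b)$ be a ledge.
\begin{enumerate}
\item $p\le by$.
\item If the ledge is not tight, then $p\le 1+\sum_{j=1}^{b}\max\{y-j,0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct ledges $(p_i,y_i,b_i)$, starting from $(p_0,y_0,b_0)=(p,y,b)$. If $f(t)>p_i$ for all $t\ge1$, we stop and put $m=i$. The piles $1,\dots,p_m$ are then all present after move $p_m$, so $p_m\le y_m$.

Otherwise we apply Lemma~\ref{lemwall} with $x=p_i$. Since $e_{p_i}\cdots e_{p_i+b_i}=01^{b_i-1}0$, we have $\beta<b_i$, and
\[
(p_{i+1},y_{i+1},b_{i+1})=(s,\,p_i-s,\,\beta)
\]
is a ledge. The $y_{i+1}$ piles $p_{i+1}+1,\dots,p_i$ are present after move $p_i$, so $y_{i+1}\le y_i$.

The $b_i$ strictly decrease, so $m\le b-1$. Moreover,
\begin{equation}\label{psum}
p=y_1+\cdots+y_m+p_m\le y_1+\cdots+y_m+y_m .
\end{equation}
This gives (1).

Suppose that $y_{i+1}<y_i$ and $i+2\le m$. Some pile present after move $p_i$ is then either original or a pile $u<p_{i+1}$. In the second case $f(p_{i+2})<p_i$ and Lemma~\ref{lemwall}(2) give $u<p_{i+2}$. In both cases this pile is present after move $p_{i+1}$ and is not among the piles $p_{i+2}+1,\dots,p_{i+1}$. Hence $y_{i+2}<y_{i+1}$.

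If the given ledge is not tight and $m\ge1$, then $y_1<y_0$. By the last paragraph $y_i\le y-i$ for $0\le i\le m$, which is also true when $m=0$. So \eqref{psum} gives
\[
p\le \sum_{j=1}^m(y-j)+(y-m)=1+\sum_{j=1}^{m+1}(y-j),
\]
and (2) follows.
\end{proof}

\subsection{The upper bound}\label{upper}
Let $\l\in\Or(w)$ have depth $T\ge1$, and write $\nu=B^T(\l)=\cyc{\eta}$. We show that $T$ is at most one of the numbers in Theorem~\ref{thmheight}.

Put $g(t)=f(t)-T$. For $t\le T$, pile $t$ is present in $\nu$ exactly when $g(t)>0$, and then it has $g(t)$ cards. We have $c_{T+j}=k-1+\eta_j$ for $j\ge1$, with the index of $\eta$ taken modulo $k$. So $g(t)\ge k$ for $t>T$, and for $1\le j<k$ the number $e_{T+j}$ is the multiplicity of $j$ in $\nu$.

The number $g(T)=c_T$ is a part of $\nu$. It is smaller than the largest part, because $B^{T-1}(\l)$ is not cyclic. By \eqref{dysonineq} it is at least $k-2+\eta_1$. This leaves two cases. In both, $b\ge0$ denotes the number of zeros at the beginning of $\eta$.

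\medskip
\noindent\emph{Case 1: $c_T=k-1$.}
Both $k$ and $k-1$ are parts of $\nu$, so the longest suffix $1^a$ of $\eta$ has $a\ge2$. Put $v=k-a$. The parts of $\nu$ exceeding $v$ are $v+1,\dots,k$, each once. Also $e_{T+v}=0$. For $a<k$ this holds because $v$ is not a part, and for $a=k$ because $c_{T+1}=k$. So $T+v$ is a wall.

If $g(t)>v$ for all $t$, then $T\le a$, which is at most the number (B) for $1^a$. Otherwise take $s$ and $\beta$ from Lemma~\ref{lemwall} with $x=T+v$. The piles $s+1,\dots,T$ have more than $v$ cards in $\nu$, so $1\le T-s\le a$.

Suppose that $s+\beta<T$. Only pile $T$ has $g=k-1$, so $v+\beta\le k-2$. Thus $(s,T+v-s,\beta)$ is a ledge with $T+v-s\le k$ and $\beta\le a-2$. Lemma~\ref{lemledge}(1) gives
\[
T\le s+a\le (a-2)k+a,
\]
which is the number (B) for $1^a$.

Suppose that $s+\beta\ge T$. Then $T-s=a-1$, $c_s=k-2$, and $c_{s+1}=\cdots=c_T=k-1$. So $(s,k-1,a-1+b)$ is a ledge. We claim that it is not tight. The pile of size $k$ in $\nu$ is not among $s+1,\dots,T$, so it was present after move $s$. If the ledge were tight, this would be a pile $u$ with $1\le s-k+1<u<s$, and we would have $f(s-k+1)\le s$. That contradicts Lemma~\ref{lemwall}(2). Now Lemma~\ref{lemledge}(2) gives
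\[
T=s+a-1\le a+\sum_{j=2}^{a+b}(k-j),
\]
which is the number (C) for the factor $1^a0^b$.

\medskip
\noindent\emph{Case 2: $c_T=k-2$.}
Here $\eta_1=0$, so $b\ge1$ and $(T,k-1,b)$ is a ledge. Hence
\begin{equation}\label{Tb}
T\le b(k-1).
\end{equation}
If $\eta$ ends in $00$, this is the number (A) for the factor $0^{b+2}$. Otherwise, since $k-2$ is a part of $\nu$, the word $\eta$ ends in $111$, $110$ or $01$. In each case $10^b$ is a factor. If the ledge is not tight, Lemma~\ref{lemledge}(2) bounds $T$ by the number (C) for this factor.

So assume that the ledge is tight. Then $g(T-k+1)\le0$, and
\begin{equation}\label{list}
g(T-k+2),\dots,g(T)
\end{equation}
is a list of all the parts of $\nu$, ending with $k-2$.

We use the following observation twice. Suppose that $1\le v\le k-3$ and $\eta_v\eta_{v+1}\eta_{v+2}=011$. Then $x=T+v$ is a wall, and Lemma~\ref{lemwall} applies with $s<T$. By part (2) of that lemma, the terms of \eqref{list} exceeding $v$ are exactly $g(s+1),\dots,g(T)$. There are $k-v$ of them by \eqref{columns}. Hence
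\begin{equation}\label{obs}
T-s=k-v,\qquad x-s=k .
\end{equation}

\smallskip
\noindent\emph{Case 2a: $\eta$ ends in $111$ or $110$.}
Write the end of $\eta$ as $01^a0^\delta$ with $\delta\in\{0,1\}$ and $a+\delta\ge3$, and use \eqref{obs} with $v=k-a-\delta$. Each of $v+1,\dots,k-2$ occurs once in $\nu$. In the sequence $g(s+1),\dots,g(T)$ the part $k-2$ comes last, after a larger part. Therefore $v+\beta\le k-3$. By Lemma~\ref{lemwall}(3), $(s,k,\beta)$ is a ledge, and so
\begin{equation}\label{Ta}
T\le (a+\delta-3)k+a+\delta .
\end{equation}
If $\delta=0$, this is less than the number (B) for $1^a$. If $\delta=1$, then $1^a0^{b+1}$ is a factor, of length $L=a+b+1\le k$. Adding \eqref{Tb} and \eqref{Ta} gives
\[
2T\le (L-3)k+a-b+1\le 2a+(L-1)(k-2)\le 2a+(L-1)(2k-L-2).
\]
The right side is twice the number (C) for that factor.

\smallskip
\noindent\emph{Case 2b: $\eta$ ends in $01$.}
Now $k$ occurs once in $\nu$ and $k-1$ does not occur. By \eqref{step}, the term $k$ of \eqref{list} comes directly after a term $k-2$. The list also ends with $k-2$, so this part occurs twice and $\eta_{k-2}=1$. Write the end of $\eta$ as $01^a01$ with $a\ge1$. Then $1^a010^b$ is a factor. In view of \eqref{Tb} and (D), it remains to prove that $T\le a(k+1)+2$.

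Put $v=k-a-2$, which is not a part of $\nu$. The parts exceeding $v$ are $v+1,\dots,k-3$, each once, together with $k-2,k-2,k$.

Let $a\ge2$, so that \eqref{obs} holds. We have $\beta\le a$, since $k-1$ is not a part. If $\beta<a$, then $(s,k,\beta)$ is a ledge by Lemma~\ref{lemwall}(3). If $\beta=a$, the run ends at the first term $k-2$, which is followed by $k$, and again $(s,k,\beta)$ is a ledge. Thus $T=s+a+2\le ak+a+2$.

Let $a=1$. Then $g$ omits the value $k-3$. By \eqref{step}, the first term $k-2$ is preceded by $k-4$, and $g(T-1)$ is $k$ or $k-4$. If $g(T-1)=k$, then $g(T-3),\dots,g(T)$ are $k-4,k-2,k,k-2$. So $(T-3,k,1)$ is a ledge and $T\le k+3$. If $g(T-1)=k-4$, then $(T-1,k-2,1)$ is a ledge and $T\le k-1$.

This completes the proof of the upper bound.

\subsection{The lower bound}\label{lower}
For each number in Theorem~\ref{thmheight} we find a partition in $\Or(w)$ of at least that depth.

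\medskip
\noindent\emph{The numbers \textup{(A)}, \textup{(B)} and \textup{(D)}.}
Let $\xi$ be a binary word of length $k$, indexed modulo $k$, with $\xi_0=1$ and $\xi_1=0$. The diagram of $\cyc{\xi}$ consists of the diagonals $1,\dots,k-1$ and the cells of diagonal $k$ in the columns $j$ with $\xi_j=1$. Form $\mu$ from $\cyc{\xi}$ by one or both of the following changes.
\begin{itemize}
\item[(H)] Assuming $\xi_1=\cdots=\xi_{\beta+1}=0$ with $\beta\ge1$, make a hole in column $1$ of diagonal $k-1$.
\item[(E)] Assuming $\xi_{-\alpha}=\cdots=\xi_0=1$ with $\alpha\ge0$, put an extra cell in column $k+1$ of diagonal $k+1$.
\end{itemize}
Column $j$ of $B(\mu)$ has length $\mu'_{j+1}+1$ for $j\le\mu'_1$, and length $\mu'_{j+1}$ otherwise. By \eqref{columns},
\[
B(\mu)=\cyc{\xi_2\cdots\xi_{k-1}\,\omega},\qquad
\omega=\begin{cases}00&\text{for (H) alone},\\ 11&\text{for (E) alone},\\ 01&\text{for both}.\end{cases}
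\]
The partition $\mu$ has only $k-2$ parts or has a part $k+1$, so it has depth $1$.

We now check when $\rho^{-t}(\mu)$ is a Ferrers diagram. Its diagonal $k$ has a cell in column $j$ exactly when $\xi_{j-t}=1$.

The hole is in column $j=1+t-i(k-1)$, where $i=\lfloor t/(k-1)\rfloor$. Columns $j$ and $j+1$ of diagonal $k$ must be empty, which means $\xi_{i+1}=\xi_{i+2}=0$. This holds for $0\le t\le\beta(k-1)-1$.

The extra cell is in column $j=t-i(k+1)$, where $i=\lfloor (t-1)/(k+1)\rfloor$. It needs the cell above it if $j\le k$, which means $\xi_{-i}=1$. It needs the cell to its left if $j\ge2$, which means $\xi_{-i-1}=1$. These conditions hold for $0\le t\le\alpha(k+1)+1$.

For $t$ in the relevant ranges, $\rho^{-t}(\mu)$ is therefore a partition, and by Section~\ref{dyson} its depth is $t+1$. Given a factor of $w$, we choose two adjacent letters $\omega$ in it and replace them by $\xi_0\xi_1=10$ to obtain $\xi$.
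\begin{itemize}
\item For $0^b$, take its first two letters and use (H) with $\beta=b-2$.
\item For $1^a$, take its last two letters and use (E) with $\alpha=a-2$.
\item For $1^a010^b$, take the middle $01$ and use both changes, with $\alpha=a$ and $\beta=b$.
\end{itemize}
This gives partitions in $\Or(w)$ of depths (A), (B) and (D).

\medskip
\noindent\emph{The number \textup{(C)}.}
Let $\xi$ be any binary word of length $m\ge0$, and let $N>m$. Then
\begin{equation}\label{big}
B^m\big(\cyc{\xi}\cup(N)\big)=\cyc{0\xi}\cup(N-m).
\end{equation}
Indeed, move $j\le m$ takes a card from the pile $(N)$, from $m-j+\xi_j$ piles of $\cyc{\xi}$, and from the $j-1$ new piles. So pile $j$ starts with $m+\xi_j$ cards and has $j+\xi_j$ cards after move $m$. By then the piles of $\cyc{\xi}$ are empty.

Now write $w=1^a0^b\xi$, and put
\[
N=a+\sum_{j=1}^{a+b}(k-j),\qquad \mu=\cyc{\xi}\cup(N).
\]
Applying \eqref{big} $a+b$ times takes $\mu$ to $\cyc{0^{a+b}\xi}\cup(a)=\cyc{1^a0^b\xi}$. Hence $\mu\in\Or(w)$. We have $N\ge 2k-2>k$, and no cyclic partition has a part above $k$. So $\dep(\mu)\ge N-k\ge 1$. The part $N$ satisfies \eqref{dysonineq}, so $\mu$ has a preimage. The depth of this preimage is at least $N-k+1$, which is the number (C). Theorem~\ref{thmheight} is proved. \qed

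\begin{example}
Let $w=10100$, so that $k=5$ and $n=12$. The largest number of type \textup{(C)} is $6$, from the factor $100$. The factor $10100$ gives $\min\{8,8\}=8$ in \textup{(D)}. The construction above yields the game
\begin{gather*}
(3,3,2,2,1,1)\to(6,2,2,1,1)\to(5,5,1,1)\to(4,4,4)\to(3,3,3,3)\\
\to(4,2,2,2,2)\to(5,3,1,1,1,1)\to(6,4,2)\to(5,3,3,1)=\cyc{00101}.
\end{gather*}
Here $c_1,\dots,c_{11}$ are $6,5,4,3,4,5,6,3,4,4,5$. The ledges $(4,4,1)$, $(5,5,1)$ and $(8,4,2)$ all give equality in Lemma~\ref{lemledge}\textup{(1)}.
\end{example}

\section{Basins and blocks}\label{sec4}

In this section $w=P^\kappa$, where $P$ is primitive and $|P|\ge3$. This excludes only the constant necklaces, whose basins contain all partitions of $n$, and the necklaces $(10)^\kappa$, whose basins were counted in \cite{pham}.

\subsection{Blocks and walks}
For a rotation $\eta$ of $w$, form the cyclic word with letters
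\begin{equation}\label{multword}
1+\eta_j-\eta_{j+1},\qquad j=k,k-1,\dots,1,
\end{equation}
where $\eta_{k+1}=\eta_1$. When its ones are ignored, its zeros and twos alternate. A zero adjacent to a one is called a \emph{cut}. There is a cut, because $w$ is not constant and has two equal adjacent letters. The words between consecutive cuts are the \emph{blocks} of $w$. Each block consists of one or more pieces of the form $1^i21^{j}$, separated by single zeros.

We choose $\eta$ so that \eqref{multword} begins with a cut, and write this word as
\begin{equation}\label{tape}
0\,u_1\,0\,u_2\cdots 0\,u_m ,
\end{equation}
where the $u_i$ are the blocks. If $P$ has $m_0$ blocks, then $m=\kappa m_0$ and $u_{i+m_0}=u_i$.

Let $u$ be any word of $d\ge0$ nonnegative integers. We picture its $j$th letter as a number of chips on cell $j$. A \emph{walk} in $u$ is a sequence $\sigma=(z_1,\dots,z_s)$ of cells, possibly empty, such that $z_{i+1}\le z_i+2$ and no cell occurs more often than it has chips. We put $|\sigma|=s$. Each visit removes a chip, and $u-\sigma$ denotes the word that remains.

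A nonempty walk is \emph{initial} if $z_1=1$. It is a \emph{traversal} if also $z_s=d$. Let $W(u;q)$ and $I(u;q)$ be the sums of $q^{|\sigma|}$ over all walks and over all initial walks in $u$. For a traversal, let $\partial\sigma$ be the word with letters
\[
2+z_i-z_{i+1},\qquad 1\le i<s .
\]

A block $u$ has a \emph{trivial} traversal $\sigma_0$, which removes all $d+1$ chips from left to right. On a piece $1^i21^j$ it makes $i$ steps of length one, a step of length zero, and $j$ steps of length one. Between pieces it makes a step of length two. Hence $\partial\sigma_0=u$.

A \emph{chain} of length $l\ge0$ from a block $u$ is a sequence $(\sigma_1,\dots,\sigma_l)$ in which $\sigma_i$ is a traversal of $v_{i-1}$, where $v_0=u$ and $v_i=\partial\sigma_i$. Its \emph{end} is $v_l$, and its \emph{weight} is
\[
\prod_{i=1}^l W(v_{i-1}-\sigma_i;1).
\]
A chain is \emph{reduced} if it does not begin with the trivial traversal. Summing over the reduced chains from $u$, including the empty one, we define
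\[
N(u)=\sum \text{weight},\qquad M(u)=\sum \text{weight}\cdot I(\text{end};1).
\]
These numbers depend only on the block $u$.

\subsection{The size of a basin}

\begin{theorem}\label{thmsize}
Every block has finitely many reduced chains, and
\[
|\Or(w)|=\sum_{i=1}^{m_0}M(u_i)\prod_{\substack{1\le j\le m\\ j\ne i}}N(u_j).
\]
\end{theorem}

A \emph{history} of a partition is a finite sequence of reverse moves starting from it. The next lemma takes a history apart block by block.

\begin{lemma}\label{lemblocks}
The nonempty histories of $\cyc{\eta}$ are in bijection with the following data:
\begin{itemize}
\item[i)] an integer $J\ge1$, called the index;
\item[ii)] traversals $\sigma_i$ of $U_i$ for $1\le i<J$, where $U_i=u_i$ for $i\le m$ and $U_{i+m}=\partial\sigma_i$;
\item[iii)] an initial walk in $U_J$;
\item[iv)] walks $\tau_i$ in $U_i-\sigma_i$ for $1\le i<J$.
\end{itemize}
The length of the history is the total length of these walks.
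\end{lemma}

\begin{proof}
Write the multiplicities of a partition $\nu$ on a tape, with part sizes decreasing to the right, so that the last cell holds the number of ones. Place a head on the cell $z$ that stands for the size $\ell(\nu)+1$. By Section~\ref{dyson}, a reverse move does the following. The head jumps to a nonempty cell $z'\le z+2$ and removes a chip, and a new cell with $2+z-z'$ chips is appended on the right. The cell $z'$ is then the correct head position for the new partition.

By our choice of rotation, $\eta_k=0$ and $\eta_1=1$. So $\cyc{\eta}$ has $k$ parts, and its tape is \eqref{tape} preceded by empty cells. The head is just left of the first displayed zero.

Mark the $m$ displayed zeros. The head can get from the left of a marked zero to its right only by jumping from its left neighbor to its right neighbor. We call this \emph{passing} it. A pass appends a zero, and we mark that zero too.

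We claim that each marked zero is passed at most once. This is clear for the first one, since there are no chips to its left. A pass of any other marked zero uses up a chip on each of its neighbors. So it is enough to show that every such zero that is passed has a neighbor which began with at most one chip. For the displayed zeros this is the definition of a cut. We continue by induction from left to right. Let $Z'$ be appended when $Z$ is passed.
\begin{itemize}
\item Suppose that the right neighbor of $Z$ began with one chip. The next move, if there is one, cannot stay on that cell. If it goes right, it appends $0$ or $1$ directly after $Z'$. If it goes left of $Z$, the head cannot pass $Z$ again, so $Z'$ is never passed.
\item Suppose that $Z$ is not the first zero and its left neighbor began with one chip. The head reached that neighbor from the left, because it had neither visited it nor passed $Z$ before. That move appended $0$ or $1$ directly before $Z'$.
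\item Suppose that $Z$ is the first zero and $u_1$ does not begin with $1$. Then $u_m$ ends with $1$, and this is the left neighbor of $Z'$.
\end{itemize}
The claim follows.

Let $J$ be the number of marked zeros that a nonempty history passes. Let $U_i$ be the word written between the $i$th marked zero and the next. For $i<J$, the head stays in $U_i$ from the $i$th pass until the next pass, since it could not return after leaving to the left. It enters at the first cell and leaves from the last. So it makes a traversal $\sigma_i$, and it appends $0\,\partial\sigma_i$. This shows that $U_{i+m}=\partial\sigma_i$.

After the last pass the head makes an initial walk in $U_J$. From then on it can change blocks only leftwards. So it makes walks $\tau_{J-1},\dots,\tau_1$, possibly empty, in what remains of the earlier blocks. Conversely, any data i)--iv) performed in this order form a legal sequence of jumps, because jumps to the left are unrestricted.
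\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsize}]
Define $N_l(u)$ and $M_l(u)$ like $N(u)$ and $M(u)$, but summing over all chains of length $l$. The trivial traversal has weight $1$ and reproduces $u$. By deleting initial trivial traversals, we see that $N_l$ and $M_l$ are also the sums over the reduced chains of length at most $l$. In particular they are positive and nondecreasing in $l$.

By Lemma~\ref{lemblocks}, for $1\le i\le m$ the number of histories of index $lm+i$ is
\begin{equation}\label{count}
M_l(u_i)\prod_{1\le j<i}N_{l+1}(u_j)\prod_{i<j\le m}N_l(u_j).
\end{equation}

Call the history that goes once around the cycle the \emph{loop}. It has length $|P|$ and always removes the leftmost chip, so it consists of the trivial traversals of $u_1,\dots,u_{m_0}$. Give the empty history index $0$. Putting the loop in front of a history then raises its index by $m_0$.

Let $\l\in\Or(w)$. The histories from $\cyc{\eta}$ to $\l$ correspond to the integers $t$ with $B^t(\l)=\cyc{\eta}$. They all arise from the shortest one by putting loops in front. Since $\Or(w)$ is finite, for all large $l$ every $\l\in\Or(w)$ has exactly one history with index in $\{lm+1,\dots,lm+m_0\}$. So for all large $l$, $|\Or(w)|$ is the sum of \eqref{count} over $1\le i\le m_0$.

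Taking $\kappa=2$ shows that $N_l(u)$ is bounded for every block $u$. Weights are positive integers, so there are finitely many reduced chains. Hence $N_l=N$ and $M_l=M$ for large $l$, and the formula follows.
\end{proof}

\begin{example}
The block $12$ has one nontrivial traversal, $(1,2)$. It leaves one chip, so it has weight $2$, and it produces the word $1$. The only traversal of that word has weight $1$ and produces the empty word. Thus $N(12)=1+2+2=5$. The words $12$ and $1$ have three initial walks and one, so $M(12)=3+2=5$. Similar counts give
\[
\begin{array}{c|cccc}
u&2&12&21&121\\ \hline
N(u)&3&5&5&10\\
M(u)&2&5&7&15
\end{array}
\]
The necklaces $100$ and $110$ have the single blocks $12$ and $21$. So the basins of their $\kappa$th powers have sizes $5^\kappa$ and $7\cdot5^{\kappa-1}$, as found in \cite{pham}. The necklace $P=110010$ has the blocks $2$ and $121$, so
\[
|\Or(P^\kappa)|=(2\cdot10+15\cdot3)\,30^{\kappa-1}=65\cdot30^{\kappa-1}.
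\]
\end{example}

\section{The conjectures of Griggs and Ho and of Pham}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thmGH}]
For $n=3$, the game $(1,1,1)\to(3)\to(2,1)$ shows that $D(3)=2$. Let $n\ge4$, so that $k\ge3$, and put
\[
X=(k-r-2)(k-1),\qquad Y=\binom{k-1}{2}+r,\qquad Z=(r-2)(k+1)+2 .
\]
These are the three expressions in the theorem, in order.

Consider a necklace with $r$ ones and $k-r$ zeros. Its numbers (A), (B) and (C) in Theorem~\ref{thmheight} are at most $X$, $Z$ and $Y$, respectively. In (D) we have $a\le r-1$ and $b\le k-r-1$. A minimum is at most an average, so (D) is at most
\[
\frac{(r-1)(k+1)+2+(k-r-1)(k-1)}{2}=Y .
\]
The necklace $1^r0^{k-r}$ attains $Y$, and it attains $X$ and $Z$ whenever they are positive. Therefore $D(n)=\max\{X,Y,Z\}$. Finally,
\[
X-Y=k\Big(\frac{k-3}{2}-r\Big)+1,\qquad Z-Y=k\Big(r-\frac{k+1}{2}\Big)-1 .
\]
So the maximum is $X$ for $r\le(k-3)/2$, it is $Z$ for $r>(k+1)/2$, and it is $Y$ in between.
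\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPham}]
(1) The blocks of $P^\kappa$ are those of $P$, repeated $\kappa$ times. By Theorem~\ref{thmsize}, the statement holds with
\begin{equation}\label{cP}
c_P=\prod_{i=1}^{m_0}N(u_i).
\end{equation}

(2) Replacing $P$ by $P^*$ reverses the cyclic word \eqref{multword}. So the blocks of $P^*$ are the reversals $\bar u$ of the blocks $u$ of $P$. For any word $u$ of length $d$, the map
\[
(z_1,\dots,z_s)\longmapsto(d+1-z_s,\dots,d+1-z_1)
\]
keeps the steps of a walk and reverses their order. It is therefore a length-preserving bijection from the walks in $u$ to the walks in $\bar u$. It preserves traversals and trivial traversals, and it reverses both $u-\sigma$ and $\partial\sigma$. Hence it gives a weight-preserving bijection of reduced chains, and $N(u)=N(\bar u)$ for every block $u$.

(3) Summing over the traversals $\sigma$ of $u$, put
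\begin{equation}\label{AP}
A(u;q)=\sum_\sigma q^{|\sigma|}\,W(u-\sigma;q),\qquad A_P(q)=\prod_{i=1}^{m_0}A(u_i;q).
\end{equation}
The polynomial $A(u_i;q)$ has no constant term, and its degree is the number of chips in $u_i$. So $A_P$ has degree $|P|$. The bijection in (2) gives $A_P=A_{P^*}$. It remains to show that $(1-A_P)H_P$ is a polynomial.

The pairs $(\l,t)$ with $\l\in\Or(P^\kappa)$ and $t\ge\dep(\l)$ correspond to the histories of length $t$ of the partitions on the cycle. Those partitions are reached by the first $j$ moves of the loop, for $0\le j<|P|$. Hence
\[
\frac1{1-q}\sum_{\l\in\Or(P^\kappa)}q^{\dep(\l)}=\sum_{j=0}^{|P|-1}q^{-j}G_j(q),
\]
where $G_j$ counts by length the histories of $\cyc{\eta}$ whose first $j$ moves follow the loop.

A history of index greater than $m$ has length greater than $m$. So in the limit $\kappa\to\infty$ we may take $U_i=u_i$ for all $i$ in Lemma~\ref{lemblocks}, with the $u_i$ extended periodically. The histories of index at most $m_0$ contribute a polynomial to $G_j$. For the others, the condition on the first $j$ moves involves only $\sigma_1,\dots,\sigma_{m_0}$. So they contribute a polynomial times
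\[
\sum_{J>m_0}I(u_J;q)\prod_{m_0<i<J}A(u_i;q)
=\frac{1}{1-A_P(q)}\sum_{J=1}^{m_0}I(u_J;q)\prod_{i<J}A(u_i;q).
\]
Since $G_j$ is divisible by $q^j$, the proof is complete.
\end{proof}

\begin{remark}
We do not claim that the fractions with denominator $1-A_P(q)$ are always in lowest terms.
\end{remark}

\begin{example}
For $P=100$ and $P^*=110$ we have $A(12;q)=A(21;q)=q^3+q^2(1+q)$. So the common denominator is $1-q^2-2q^3$, and $c_P=c_{P^*}=5$.
\end{example}

\end{document}
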